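\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{\Pr}{\to}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\allowdisplaybreaks

\title{Conditional Extreme Value Estimation\\ under Sharp Strong Mixing Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the conditional tail process and the conditional kernel Hill estimator of a
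heavy-tailed time series are asymptotically Gaussian under $\alpha$-mixing. This removes the
$\beta$-mixing assumption of Bladt, Glargaard and Henningsen. Under a bound on joint densities,
and for an arbitrary mixing rate, we then determine exactly which intermediate sequences $k_n$ and
bandwidths $h_n$ guarantee consistency, and which guarantee asymptotic normality with the i.i.d.\
variance. For a scalar covariate and $\alpha(j)=O(j^{-\eta})$, with any $\eta>0$, the two
conditions are $n=o(k_n^{1+\eta})$ and $nh_n^{1+\eta}=o(1+k_nh_n^3)$. The tightness argument also
gives Donsker's theorem for the empirical distribution function under summable $\alpha$-mixing
coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

The kernel Hill estimator of a conditional tail index uses the observations whose response is large
and whose covariate lies in a small window. In a time series such observations tend to be far apart,
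so one expects the estimator to behave as it does for independent data. This paper determines how much
serial dependence is compatible with that expectation.

Without covariates, the Hill estimator and other tail array sums of dependent data were treated by
\citet{Hsing} and, under $\alpha$-mixing, by \citet{RLH}. Functional limit theorems are usually proved
under $\beta$-mixing, which allows blocks of observations to be replaced by independent copies; see
\citet{Drees} and \citet{KS}. \citet{Rootzen} also covers $\alpha$-mixing, under moment restrictions on
the clusters of extremes. \citet{KSW} give a slowly mixing Markov chain whose tail empirical process has
a non-Gaussian limit.

Our starting point is \citet{BGH}, referred to as BGH. Their main results (Theorems 4 and 5 there) are a
functional central limit theorem for the conditional tail process and the asymptotic normality of the
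conditional Hill estimator. They assume $\beta$-mixing, two anti-clustering conditions, a rate of
convergence for the kernel density estimator, and negligible bias. Their criterion for anti-clustering
in terms of mixing rates asks for $\alpha(j)=O(j^{-\eta})$ with $\eta>2$.

We improve these results in two steps. First, Theorems~\ref{thm:fclt} and~\ref{thm:hill} show that $\beta$
can be replaced by $\alpha$ with no loss in the mixing rate. The rate condition on the density estimator is
dropped, and the anti-clustering and bias conditions are weakened. Second, under a bound on joint densities,
Theorem~\ref{thm:sharp} replaces all the conditions on blocks and clusters by one explicit condition on
$k_n$, $h_n$ and the mixing rate. It applies to every rate, summable or not, and it is necessary: whenever it
fails, the central limit theorem fails for some series with that rate and with exact Pareto margins.
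Theorem~\ref{thm:cons} does the same for consistency.

The main tool is a tightness criterion for sums of monotone processes which needs no coupling
(Theorem~\ref{thm:tight}). It combines chaining with adaptive truncation, due to \citet{Ossiander}, and
a dimension-free covariance inequality which goes back to \citet{DP}. It also yields the weak convergence
of the ordinary empirical process when $\sum_j\alpha(j)<\infty$ (Corollary~\ref{cor:donsker}). The closest
results that we know require $\alpha(j)=O(j^{-\eta})$ with $\eta>1$ \citep{Rio2000} or
$\sum_j\beta(j)<\infty$ \citep{DMR95}.

Two other papers treat covariates and serial dependence together. \citet{DSU} give sufficient conditions,
under $\alpha$-mixing, for the pointwise asymptotic normality of extreme conditional quantile and expectile
estimators. \citet{GG}, whose assumptions are compared in detail in Section~4 of BGH, obtain the
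asymptotic normality of the conditional Hill estimator under a $\beta$-mixing condition. What is new here,
relative to both, is the functional limit theorem under $\alpha$-mixing and the exact range of validity.
Sharpness is understood over a class of processes with a given mixing rate, as in the work of
\citet{DMR94} on partial sums.

Section~\ref{sec:est} fixes the notation and Section~\ref{sec:main} states the main results.
Section~\ref{sec:seq} makes them explicit for polynomial and geometric rates, and
Section~\ref{sec:concl} concludes. The proofs, the counterexamples and the tightness criterion are in
the appendices.

\section{The estimators}\label{sec:est}

The estimators are those of BGH, except that we allow a multivariate covariate.

\subsection{Notation and setting}

Let $\{(X_j,Y_j),j\in\Z\}$ be strictly stationary with values in $\R^d\times(0,\infty)$. Its mixing
coefficients $\alpha(j)$ and $\beta(j)$ are recalled in Appendix~\ref{app:back}. Fix $x\in\R^d$. We assume
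that $X_0$ has a density which is continuous at $x$, with value $g>0$ there. The distribution function of
$Y_0$ given $X_0=z$ is $F^z=1-\overline F^z$. The kernel $K$ is a bounded probability density supported
in $[-1,1]^d$. Given $k_n\in(0,n)$ and $h_n>0$, put
\[
p=k_n/n,\qquad v=h_n^d,\qquad \pi=vp,\qquad N=n\pi=k_nh_n^d ,
\]
with the index $n$ suppressed. Throughout,
\[
p\to0,\qquad v\to0,\qquad N\to\infty .
\]
Let $u_n$ be the $(1-p)$-quantile of $F^x$. For $\gamma=\gamma(x)>0$, write $T(s)=s^{-1/\gamma}$.

\begin{condition}\label{c:marg}
We have $u_n\to\infty$ and, for each $s>0$, $\overline F^z(su_n)/p\to T(s)$ uniformly in
$z\in x+h_n[-1,1]^d$. There are $C,\kappa>0$ such that $\overline F^z(su_n)\le Cps^{-\kappa}$ for these $z$,
all $s\ge1$ and all large $n$.
\end{condition}

This follows from conditional regular variation and Conditions 1.1--1.3 of BGH. Indeed, those give
$|\log(\overline F^z(y)/\overline F^x(y))|\le Ch_n\log y$ for large $y$, and $h_n\log u_n\to0$, so it
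suffices to apply Potter's bound to $\overline F^x$.

\subsection{Conditional tail function and conditional Hill estimators}

Put $K_j=K((x-X_j)/h_n)$, $\xi_j(s)=K_j1\{Y_j>su_n\}$, and
\[
g_n=\frac1{nv}\sum_{j=1}^nK_j,\qquad \widetilde V_n(s)=\frac1N\sum_{j=1}^n\xi_j(s),\qquad
V_n=\E\widetilde V_n,\qquad \V_n=\sqrt N(\widetilde V_n-V_n).
\]
Condition~\ref{c:marg} gives $V_n\to gT$. Let $q_n$ be the $(1-p)$-quantile of the distribution with masses
proportional to $K_j$ at $Y_j$, $1\le j\le n$. Equivalently,
\begin{equation}\label{eq:quant}
q_n\le su_n\iff \widetilde V_n(s)\le g_n .
\end{equation}
The estimators of $T$ and $\gamma$ are
\[
\widehat T_n(s)=\frac{\widetilde V_n(sq_n/u_n)}{g_n},\qquad
\widehat\gamma_n=\int_1^\infty\widehat T_n(s)\frac{\dd s}s
=\frac1{Ng_n}\sum_{j=1}^nK_j\log_+\frac{Y_j}{q_n}.
\]
They are defined arbitrarily when $g_n=0$.

\section{Main results}\label{sec:main}

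Theorems~\ref{thm:cons} and~\ref{thm:sharp} concern series which satisfy the following density bound.
It is not used in Theorems~\ref{thm:fclt} and~\ref{thm:hill}. We write $|B|$ for Lebesgue measure.

\begin{condition}\label{c:joint}
There are a neighbourhood $U$ of $x$ and constants $C,y_0$ such that, for all $j\ne0$ and Borel sets
$B\subset U$,
\begin{align*}
\Pr(X_j\in B\mid X_0)&\le C|B|\quad\text{a.s.\ on }\{X_0\in U\},\\
\Pr(X_j\in B\mid X_0,Y_0)&\le C|B|\quad\text{a.s.\ on }\{X_0\in U,\ Y_0>y_0\}.
\end{align*}
\end{condition}

\begin{example}
Let $Y_j=\psi(X_j,\eps_j)$, where the stationary sequence $\{\eps_j\}$ is independent of $\{X_j\}$.
Condition~\ref{c:joint} holds if the densities of $(X_0,X_j)$, $j\neq0$, are uniformly bounded near
$(x,x)$. The extremes of $\{\eps_j\}$ may cluster in any way.
\end{example}

A \emph{rate} is a non-increasing sequence $a(j)\in(0,1]$, $j\ge1$, tending to zero. Given $k_n$ and $h_n$,
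let $\mathcal P(a)$ be the class of series which satisfy Conditions~\ref{c:marg} and~\ref{c:joint} and
$\alpha(j)=O(a(j))$. A \emph{Pareto member} of $\mathcal P(a)$ is one for which, in addition,
\begin{itemize}[nosep]
\item $X_0$ is uniform on the unit cube centred at $x$,
\item $Y_0$ is independent of $X_0$, and $\Pr(Y_0>y)=1/y$ for $y\ge1$,
\item $\beta(j)=O(a(j))$.
\end{itemize}
The relevant time scale is
\[
R_n=\max\{j\ge1: a(j)\ge j/n\},
\]
which is defined for large $n$. Note that $R_n\to\infty$ and $R_n/n\le a(R_n)\to0$.

\subsection{Consistency}

\begin{theorem}\label{thm:cons}
Let $a$ be a rate. If $R_n/k_n\to0$, then for every series in $\mathcal P(a)$,
\[
\widetilde V_n(s)/g_n\toP T(s)\quad(s>0),\qquad q_n/u_n\toP1,\qquad\widehat\gamma_n\toP\gamma .
\]
If $R_n/k_n\not\to0$, then $\widehat\gamma_n$ is inconsistent for some Pareto member of $\mathcal P(a)$.
\end{theorem}

Thus serial dependence imposes no restriction on the bandwidth for consistency.

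\subsection{Central limit theorems}

Fix $s_0\in(0,1)$. For $j\ge1$ define
\[
\theta_j(s,t)=\min\bigl\{\alpha(j),\ \E[\xi_0(s)\xi_j(t)]+\E\xi_0(s)\,\E\xi_0(t)\bigr\},\qquad
\Theta_j=\int_1^\infty\!\!\int_1^\infty\theta_j(s,t)\frac{\dd s\,\dd t}{st}.
\]

\begin{condition}\label{c:dep}
The following dependence assumptions hold.
\begin{enumerate}[label=\thecondition.\arabic*,ref=\thecondition.\arabic*]
\item\label{c:g} $g_n\toP g$.
\item\label{c:block} There are positive integers $\ell_n,r_n$ with $\ell_n/r_n\to0$, $r_n\sqrt N/n\to0$ and
$(n/r_n)\alpha(\ell_n)\to0$.
\item\label{c:lag} For $j\ge1$ and $s,t\ge s_0$, the limit
$c_j(s,t)=\lim_n\pi^{-1}\E[\xi_0(s)\xi_j(t)]$ exists.
\item\label{c:ac} $\lim_{m\to\infty}\limsup_n\pi^{-1}\sum_{j=m}^{r_n}\theta_j(s_0,s_0)=0$.
\item\label{c:aclog} $\lim_{m\to\infty}\limsup_n\pi^{-1}\sum_{j=m}^{r_n}\Theta_j=0$.
\end{enumerate}
\end{condition}

\begin{condition}\label{c:bias}
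The bias $B_n(s)=V_n(s)/V_n(1)-T(s)$ satisfies
\begin{enumerate}[label=\thecondition.\arabic*,ref=\thecondition.\arabic*]
\item\label{c:b1} $\sqrt N\sup_{s\ge s_0}|B_n(s)|\to0$,
\item\label{c:b2} $\sqrt N\int_1^\infty B_n(s)s^{-1}\dd s\to0$.
\end{enumerate}
\end{condition}

Below, $\Rightarrow$ denotes weak convergence for the supremum norm. It implies weak convergence in the
$J_1$-topology.

\begin{theorem}\label{thm:fclt}
Assume Conditions~\ref{c:marg} and~\ref{c:block}--\ref{c:ac}. Then $\V_n\Rightarrow\V$ on $[s_0,\infty)$,
where $\V$ is a continuous centred Gaussian process with covariance
\[
\Gamma(s,t)=g\,T(s\vee t)\int K^2+\sum_{j\ge1}\{c_j(s,t)+c_j(t,s)\}.
\]
If Conditions~\ref{c:g} and~\ref{c:b1} also hold, then for every $s_1>s_0$,
\[
\sqrt N(\widehat T_n-T)\Rightarrow g^{-1}\{\V-\V(1)T\}\qquad\text{on }[s_1,\infty).
\]
\end{theorem}

\begin{theorem}\label{thm:hill}
Assume Conditions~\ref{c:marg}, \ref{c:dep} and~\ref{c:bias}. Then $\sqrt N(\widehat\gamma_n-\gamma)$
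converges in distribution to the centred normal variable
$g^{-1}\{\int_1^\infty\V(s)s^{-1}\dd s-\gamma\V(1)\}$, where the integral converges in probability at
infinity. If all $c_j$ vanish, then
\begin{equation}\label{eq:clt}
\sqrt{k_nh_n^d}\,(\widehat\gamma_n-\gamma)\overset{d}{\to}\mathrm N\Bigl(0,\frac{\gamma^2}{g}\int K^2\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of BGH imply ours. Their Condition 1.5 is~\ref{c:g}. Their Condition 2.1 reads
$r_n\pi\to0$, and with their $\beta$-mixing Condition 2.3 it gives~\ref{c:block}. Using only the second term
in the minimum defining $\theta_j$, their Conditions 2.1, 2.2 and 2.6 give~\ref{c:ac} and~\ref{c:aclog}.
Their Conditions 2.5 and 2.7 give Condition~\ref{c:bias}. Their computation of the limit covariance discards
the fixed lags by bounding the ratio in their Condition 1.6, which we therefore count among their hypotheses;
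it gives~\ref{c:lag} with $c_j=0$. Their Condition 2.4, $\sqrt N(g_n-g)\toP0$, is not needed. We take
$s_1>s_0$ because $s_0q_n/u_n$ can fall below the range covered by~\ref{c:b1}.
\end{remark}

\begin{remark}
With $K_j=v=g=g_n=1$, the same proofs apply to the unconditional tail empirical process and Hill estimator.
In that case the $c_j$ need not vanish.
\end{remark}

We now give the exact conditions in terms of the mixing rate. For $\nu\in\{0,2\}$, let
\[
\Delta_{n,\nu}=v\sum_{j=1}^{R_n}\Psi_\nu\Bigl(\frac{a(j)}{v\pi}\Bigr),\qquad
\Psi_\nu(z)=\min(z,1)\Bigl(1+\log_+\frac1z\Bigr)^{\nu}.
\]

\begin{theorem}\label{thm:sharp}
Let $a$ be a rate.
\begin{enumerate}[label=(\roman*)]
\item The convergence $\V_n\Rightarrow\V$ on $[s_0,\infty)$, with covariance $gT(s\vee t)\int K^2$, holds for
every series in $\mathcal P(a)$ if and only if $\Delta_{n,0}\to0$. In that case
Conditions~\ref{c:g}--\ref{c:ac} hold with $c_j=0$.
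\item The central limit theorem~\eqref{eq:clt} holds for every series in $\mathcal P(a)$ satisfying
Condition~\ref{c:bias} if and only if $\Delta_{n,2}\to0$.
\end{enumerate}
If the condition in (i) or (ii) fails, the corresponding convergence fails for a Pareto member of
$\mathcal P(a)$.
\end{theorem}

Pareto members have $B_n=0$, so the failure is caused by dependence alone. They also have
$\beta(j)=O(a(j))$. Hence assuming $\beta$-mixing in place of $\alpha$-mixing, at the same rate, does not
enlarge the set of admissible sequences.

\section{Second order behaviour and specification of sequences}\label{sec:seq}

We first evaluate the conditions for the two most common rates.

\begin{corollary}\label{cor:rates}
\begin{enumerate}[label=(\roman*)]
\item Let $a(j)=j^{-\eta}$ with $\eta>0$. Then $R_n/k_n\to0$ if and only if $n=o(k_n^{1+\eta})$. Each of
$\Delta_{n,0}\to0$ and $\Delta_{n,2}\to0$ is equivalent to
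\begin{equation}\label{eq:poly}
\frac{nh_n^{d(1+\eta)}}{1+k_nh_n^{3d}}\to0 .
\end{equation}
\item Let $a(j)=e^{-cj}$ with $c>0$. Then $R_n/k_n\to0$ if and only if $\log n=o(k_n)$. Each of
$\Delta_{n,0}\to0$ and $\Delta_{n,2}\to0$ is equivalent to $h_n^d\log(n/k_n)\to0$.
\end{enumerate}
\end{corollary}

The last condition follows from Condition 1.2 of BGH, which is there to control the marginal distributions.

We turn to the bias. Lemmas 1 and 2 of BGH can be used to check Condition~\ref{c:bias}. Since $B_n$ involves
only a ratio, a locally uniform second order condition allows one to omit the factor $\log(n/k_n)$ from their
requirement $\sqrt Nh_n\log(n/k_n)\to0$. Suppose that, for some $\rho>0$ and uniformly for $z$ near $x$,
\begin{equation}\label{eq:hall}
\overline F^z(y)=c(z)y^{-1/\gamma(z)}\{1+O(y^{-\rho/\gamma(x)})\},\qquad y\to\infty,
\end{equation}
where $c(\cdot)$ is positive and continuous and $\gamma(\cdot)$ is positive and Lipschitz.

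\begin{lemma}\label{lem:bias}
Assume~\eqref{eq:hall}. If $h_n\log(1/p)\to0$ and $\sqrt N(h_n+p^\rho)\to0$, then Conditions~\ref{c:marg}
and~\ref{c:bias} hold.
\end{lemma}

\begin{theorem}\label{thm:seq}
Assume~\eqref{eq:hall} and Condition~\ref{c:joint}.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha(j)\to0$, there are sequences $k_n,h_n$ for which~\eqref{eq:clt} holds.
\item Suppose that $\alpha(j)=O(j^{-\eta})$ for some $\eta>0$, and put
\[
\lambda=\min\Bigl\{\frac1{2+d+1/\rho},\ \frac{\eta}{(1+\eta)(2+1/\rho)}\Bigr\}.
\]
For every sequence $N\to\infty$ with $\sqrt N=o(n^\lambda)$, there are $k_n,h_n$ with $k_nh_n^d=N$ for
which~\eqref{eq:clt} holds.
\end{enumerate}
\end{theorem}

The first exponent in the minimum balances bias and variance for independent data. So no speed is lost
when $\eta\ge(2+1/\rho)/d$.

\section{Conclusion and outlook}\label{sec:concl}

The limit theory of the conditional Hill estimator and of the conditional tail process requires only
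$\alpha$-mixing. Under Condition~\ref{c:joint}, the admissible sequences are now known exactly for every
mixing rate. The necessity statements concern the class $\mathcal P(a)$, and a particular model may behave
well for other sequences too. We have not studied uniformity in $x$, nor whether a studentised estimator
permits inference when $\Delta_{n,2}$ does not tend to zero.

\appendix

\section{Proofs of main results from Section~\ref{sec:main}}\label{app:main}

This appendix proves the positive statements. The converses are proved in Appendix~\ref{app:counter}.
Constants $C$ do not depend on $n$, and $n$ is large. For a random variable $f$ we write $\bar f=f-\E f$.

Condition~\ref{c:marg} gives $\E\xi_0(s)\le C\pi s^{-\kappa}$ for $s\ge s_0$. Suppose that $f$ depends on the
observations up to time $0$ and $f'$ on those from time $j\ge1$ onwards. Then
\begin{equation}\label{eq:cov}
|f|\le\xi_0(s)+\E\xi_0(s),\quad|f'|\le\xi_j(t)\quad\Longrightarrow\quad|\cov(f,f')|\le C\theta_j(s,t).
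\end{equation}
The bound by $\alpha(j)$ is~\eqref{eq:ibr}. The other bound follows from
$|\cov(f,f')|\le\E|ff'|+\E|f|\,\E|f'|$.

Under Condition~\ref{c:joint} we have $\E[\xi_0(s)K_j]\le Cv\,\E\xi_0(s)$ for all $j\ne0$. Using this for both
signs of $j$, we get for every series in $\mathcal P(a)$, all $j\ge1$ and all $s,t\ge s_0$,
\begin{gather}
\E[\xi_0(s)\xi_j(t)]\le Cv\pi(s\vee t)^{-\kappa},\qquad
\theta_j(s,t)\le C\min\{a(j),v\pi(s\vee t)^{-\kappa}\},\label{eq:theta}\\
|\cov(K_0,K_j)|\le C\min\{a(j),v^2\}.\label{eq:covK}
\end{gather}

\subsection{Proof of Theorem~\ref{thm:cons} (Consistency), sufficiency}

Choose $r=r_n$ with $R_n/r\to0$ and $r/k_n\to0$. Then
\[
(n/r)\alpha(r)\le C(n/r)a(R_n+1)\le C(R_n+1)/r\to0 .
\]
Given $s>0$, take $s_0\le s$. By~\eqref{eq:cov} and~\eqref{eq:theta},
$\sum_{j=0}^r|\cov(\xi_0(s),\xi_j(s))|\le C\pi(1+rv)$. Hence~\eqref{eq:cheb2} gives
\[
\Pr(|\widetilde V_n(s)-V_n(s)|>\eps)\le C\eps^{-2}(1/N+r/k_n)+o(1)\to0 .
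\]
In the same way, \eqref{eq:covK} and $\E g_n\to g$ give $g_n\toP g$. Now~\eqref{eq:quant} implies
$q_n/u_n\toP1$. By monotonicity, $\widetilde V_n\to gT$ in probability uniformly on $[1/2,\infty)$. Also
$\E\int_A^\infty\widetilde V_n(s)s^{-1}\dd s\le CA^{-\kappa}$. Therefore
$g_n\widehat\gamma_n=\int_{q_n/u_n}^\infty\widetilde V_n(s)s^{-1}\dd s\toP g\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:fclt} (Functional CLT)}

Write $r=r_n$, $\xi_j=\xi_j(s_0)$ and $\theta_j=\theta_j(s_0,s_0)$. Since $\theta_j\le C\pi$,
Condition~\ref{c:ac} gives $\sum_{j=1}^r\theta_j=O(\pi)$. The next lemma uses the telescoping argument
of \citet{Rio1995}.

\begin{lemma}\label{lem:lind}
Let $f_j=f^{(n)}(X_j,Y_j)$ satisfy $|f_j|\le\xi_j$, and let $S_i=\sum_{j=1}^i\bar f_j$. Then
$\E S_i^2\le Ci\pi$ for $i\le r$, with $C$ independent of $f^{(n)}$. Moreover, for each $\eps>0$,
\[
\E\bigl[S_r^21\{|S_r|>\eps\sqrt N\}\bigr]=o(r\pi).
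\]
\end{lemma}

\begin{proof}
The variance bound follows from~\eqref{eq:cov}. Let $\chi(y)=\min(1,|y|/\sqrt N)$, and define $\varphi$ by
$\varphi''=\chi$ and $\varphi(0)=\varphi'(0)=0$. Then $\varphi\ge0$, and $\varphi(y)\ge c_\eps y^2$ for
$|y|\ge\eps\sqrt N$. So it suffices to show that $\E\varphi(S_r)=o(r\pi)$.

Put $\chi_i=\chi(S_{i-1})+2\|K\|_\infty/\sqrt N$. This bounds $\chi$ on the segment between $S_{i-1}$ and
$S_i$. We claim that
\begin{equation}\label{eq:chi}
\delta_n:=\pi^{-1}\max_{i\le r}\E[\chi_i|\bar f_i|]\to0 .
\end{equation}
Indeed, $\E\chi(S_{i-1})\le C\sqrt{r\pi/N}=C\sqrt{r/n}\to0$. Further,
$|\chi(S_l)-\chi(S_{l-1})|\le(\xi_l+\E\xi_l)/\sqrt N$, so by~\eqref{eq:cov},
\[
|\cov(\chi(S_{i-1}),\xi_i)|\le\sum_{l<i}|\cov(\chi(S_l)-\chi(S_{l-1}),\xi_i)|\le C\pi/\sqrt N .
\]
As $|\bar f_i|\le\xi_i+\E\xi_i$, these two bounds give~\eqref{eq:chi}.

By Taylor's formula,
\[
\E[\varphi(S_j)-\varphi(S_{j-1})]\le\sum_{i<j}\cov\bigl(\varphi'(S_i)-\varphi'(S_{i-1}),f_j\bigr)+C\delta_n\pi .
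\]
We have $|\varphi'(S_i)-\varphi'(S_{i-1})|\le\min(1,\chi_i)|\bar f_i|$. Each covariance is therefore at most
$C\theta_{j-i}$ by~\eqref{eq:cov}, and at most $C\delta_n\pi$ by~\eqref{eq:chi}. Thus, for every $m\ge1$,
\[
\frac{\E\varphi(S_r)}{r\pi}\le Cm\delta_n+\frac C\pi\sum_{j=m}^r\theta_j .
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fclt}]
\emph{Finite-dimensional distributions.} Let $f_j=\sum_lb_l\xi_j(t_l)$ be a finite combination with
$t_l\ge s_0$ and $\sum_l|b_l|\le1$. By Conditions~\ref{c:marg} and~\ref{c:lag},
$\pi^{-1}\cov(\xi_0(s),\xi_j(t))$ tends to $gT(s\vee t)\int K^2$ for $j=0$, and to $c_j(s,t)$ for $j\ge1$.
By~\eqref{eq:cov} and Condition~\ref{c:ac}, the series defining $\Gamma$ converges and
\[
\E S_r^2/(r\pi)\to\sum_{l,l'}b_lb_{l'}\Gamma(t_l,t_{l'}).
\]
Cut $\{1,\dots,n\}$ into $\lfloor n/(r+\ell_n)\rfloor\sim n/r$ pairs of blocks of lengths $r$ and $\ell_n$,
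and a remainder. The sum of the $\bar f_j$ over the remainder has variance $O(r\pi)=o(N)$. The variances of
the short blocks add up to $O(N\ell_n/r)=o(N)$, so their sum is $o_{\Pr}(\sqrt N)$ by~\eqref{eq:cheb1}.
By~\eqref{eq:vr} and Condition~\ref{c:block}, the long blocks may be treated as independent.
Lemma~\ref{lem:lind} is Lindeberg's condition for them, and the convergence follows.

\emph{Equicontinuity.} Now cut $\{1,\dots,n\}$ into blocks of length $r$ and one incomplete block.
For a block $J$, put
\[
Z(t)=N^{-1/2}\sum_{j\in J}\xi_j(s_0/t)\quad(0<t\le1),\qquad Z(0)=0 .
\]
This process is non-decreasing and left-continuous, and $\E Z(1)\le Cr\sqrt N/n\to0$. In particular, the
incomplete block is uniformly negligible. We apply Theorem~\ref{thm:tight} to the odd blocks and to the even
blocks. Its hypothesis (a) follows from Condition~\ref{c:block}, and (b) from Lemma~\ref{lem:lind}.

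For (c) we use random signs, as in \citet{Rio2000}. Take a partition of $[0,1]$, and let $D_{j,l}\ge0$ be the
corresponding increments of $t\mapsto\xi_j(s_0/t)$. Averaging over all choices of signs $\eps_l=\pm1$,
\[
\sum_l\var\Bigl(\sum_{j=1}^rD_{j,l}\Bigr)
=\operatorname*{Ave}_{\eps}\var\Bigl(\sum_{j=1}^r\sum_l\eps_lD_{j,l}\Bigr)\le Cr\pi,
\]
by Lemma~\ref{lem:lind}, because $|\sum_l\eps_lD_{j,l}|\le\xi_j$. For (d), let $s_0\le s\le s'\le\infty$.
Use the Cauchy--Schwarz inequality for the lags below $m$, and~\eqref{eq:cov} for the others:
\[
\frac1{r\pi}\var\Bigl(\sum_{j=1}^r\{\xi_j(s)-\xi_j(s')\}\Bigr)
\le Cm\{V_n(s)-V_n(s')\}+\frac C\pi\sum_{j=m}^r\theta_j .
\]
By monotonicity, $V_n\to gT$ uniformly on $[s_0,\infty]$, and (d) follows. Hence $\V_n$ is asymptotically
equicontinuous for the totally bounded metric $|1/s-1/s'|$, and $\V_n\Rightarrow\V$.

\emph{Random levels.} We may assume that $s_1<1$. Put $\sigma_n=q_n/u_n$. By~\eqref{eq:quant} and
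Condition~\ref{c:g}, $\sigma_n\toP1$. Condition~\ref{c:b1} and equicontinuity give, uniformly in $s\ge s_1$,
\begin{equation}\label{eq:exp1}
\widetilde V_n(s\sigma_n)=V_n(1)T(\sigma_n)T(s)+N^{-1/2}\V_n(s)+o_{\Pr}(N^{-1/2}).
\end{equation}
The left limits of $\widetilde V_n$ have the same expansion. Since
$\widetilde V_n(\sigma_n)\le g_n\le\widetilde V_n(\sigma_n-)$, we get
\begin{equation}\label{eq:exp2}
g_n=V_n(1)T(\sigma_n)+N^{-1/2}\V_n(1)+o_{\Pr}(N^{-1/2}).
\end{equation}
Subtracting $T(s)$ times~\eqref{eq:exp2} from~\eqref{eq:exp1} gives
$g_n\sqrt N(\widehat T_n-T)=\V_n-\V_n(1)T+o_{\Pr}(1)$, uniformly on $[s_1,\infty)$. This proves the second
assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hill} (Hill CLT)}

With $\sigma_n$ as above,
\[
g_n\widehat\gamma_n=\gamma V_n(1)T(\sigma_n)+V_n(1)\int_{\sigma_n}^\infty B_n(s)\frac{\dd s}s
+N^{-1/2}\int_{\sigma_n}^\infty\V_n(s)\frac{\dd s}s .
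\]
By Condition~\ref{c:bias}, \eqref{eq:exp2} and $\sigma_n\toP1$,
\[
g_n\sqrt N(\widehat\gamma_n-\gamma)=\int_1^\infty\V_n(s)\frac{\dd s}s-\gamma\V_n(1)+o_{\Pr}(1).
\]
If the integral is stopped at a finite $A$, Theorem~\ref{thm:fclt} gives the limit of the right-hand side.
To control the rest, let $1\le A<A'\le\infty$ and $f_j=\int_A^{A'}\xi_j(s)s^{-1}\dd s$.
Condition~\ref{c:marg} gives $\E f_0^2\le C\pi A^{-\kappa}$, and~\eqref{eq:cov} gives
$|\cov(f_0,f_j)|\le C\Theta_j$. By~\eqref{eq:cheb2}, for every $m\geq 1$,
\[
\Pr\Bigl(\Bigl|\int_A^{A'}\V_n(s)\frac{\dd s}s\Bigr|>\eps\Bigr)
\le\frac C{\eps^2}\Bigl(mA^{-\kappa}+\frac1\pi\sum_{j=m}^{r_n}\Theta_j\Bigr)+C\frac n{r_n}\alpha(r_n).
\]
The bound does not depend on $A'$, and it vanishes as $n$, $A$ and $m$ tend to infinity in this order. With
finite $A'$, it shows that $\int_1^A\V(s)s^{-1}\dd s$ is Cauchy in probability as $A\to\infty$. With
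$A'=\infty$, it gives the asserted convergence.

Finally, $\int_1^\infty\int_1^\infty T(s\vee t)(st)^{-1}\dd s\,\dd t=2\gamma^2$ and
$\int_1^\infty T(s)s^{-1}\dd s=\gamma$. If all $c_j$ vanish, the limit variance is therefore
$g^{-1}(2\gamma^2-2\gamma^2+\gamma^2)\int K^2$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp} (Exact conditions), sufficiency}

The function $\Psi_\nu$ is bounded above and below by absolute multiples of the bounded non-decreasing function
\begin{equation}\label{eq:Lambda}
\Lambda_\nu(z)=\sum_{l\ge0}(l+2)^\nu e^{-l}1\{e^{-l}\le z\}.
\end{equation}
Suppose that $\Delta_{n,\nu}\to0$. Since $a(j)\ge R_n/n$ for $j\le R_n$,
\[
\Delta_{n,\nu}\ge\Delta_{n,0}\ge\min(R_n^2/N,\ vR_n).
\]
So eventually $R_n\le\max(\sqrt N,1/v)$, and then $R_n\sqrt N/n\le\max(\pi,p/\sqrt N)\to0$. Take
$\ell_n=R_n+1$ and $r_n=L_n\ell_n$, where the integers $L_n$ tend to infinity so slowly that
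$L_n\Delta_{n,\nu}\to0$ and $r_n\sqrt N/n\to0$. We have $(n/r_n)\alpha(\ell_n)\le C/L_n$, so
Condition~\ref{c:block} holds. By the monotonicity of $a$ and $\Lambda_\nu$,
\begin{equation}\label{eq:longsum}
v\sum_{j=1}^{r_n}\Psi_\nu(z_j)\le CL_n\Delta_{n,\nu}\to0,\qquad z_j=\frac{a(j)}{v\pi}.
\end{equation}
By~\eqref{eq:theta}, Condition~\ref{c:lag} holds with $c_j=0$, and
\[
\theta_j(s_0,s_0)\le Cv\pi\Psi_0(z_j),\qquad
\Theta_j\le Cv\pi\int_0^\infty y\min(z_j,e^{-\kappa y})\,\dd y\le Cv\pi\Psi_2(z_j).
\]
Hence Condition~\ref{c:ac} holds, and so does Condition~\ref{c:aclog} if $\nu=2$. Finally,
$\min\{a(j),v^2\}\le v^2\Psi_0(z_j)$. So~\eqref{eq:covK} and~\eqref{eq:longsum} give
$\sum_{j=0}^{r_n}|\cov(K_0,K_j)|=O(v)$, and Condition~\ref{c:g} follows from~\eqref{eq:cheb2} and
$nv\to\infty$. Theorems~\ref{thm:fclt} and~\ref{thm:hill} now apply. \qed

\section{Proofs of results from Section~\ref{sec:seq}}

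\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Let $J$ be the real solution of $a(J)=v\pi$, so that $J\to\infty$. In both cases
\[
v\min(R_n,\lfloor J\rfloor)\le\Delta_{n,0}\le\Delta_{n,2}\le CvR_n .
\]
(i) Here $R_n\sim n^{1/(1+\eta)}$ and $(vJ)^\eta=v^{\eta-2}/p$. If $\eta\le2$, then $vJ\to\infty$. If
$\eta>2$, then $\Delta_{n,2}\le v\sum_{j\ge1}\Psi_2((J/j)^\eta)\le CvJ$. In either case,
$\Delta_{n,\nu}\to0$ if and only if $\min(vR_n,vJ)\to0$. This is~\eqref{eq:poly}, because
$(vR_n)^{1+\eta}\sim nv^{1+\eta}$ and $(vJ)^\eta=nv^{1+\eta}/(k_nv^3)$.

(ii) Here $cR_n\sim\log n$ and $cJ=2\log(1/v)+\log(1/p)$. Summing over all $j\ge1$ gives
$\Delta_{n,2}\le CvJ$. Since $v\log(1/v)\to0$ and $\log(1/p)\le\log n$, we have $\Delta_{n,\nu}\to0$ if and
only if $v\log(1/p)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
We have $u_n\sim(c(x)/p)^{\gamma}$ and $h_n\log u_n\to0$. Uniformly in $z\in x+h_n[-1,1]^d$ and $s\ge s_0$,
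it follows that $\overline F^z(u_n)/p\to1$ and
\[
\frac{\overline F^z(su_n)}{\overline F^z(u_n)}=s^{-1/\gamma(z)}\{1+O(p^\rho)\}
=T(s)+O\bigl((h_n+p^\rho)s^{-1/(2\gamma)}\bigr).
\]
This gives Condition~\ref{c:marg}. It also gives Condition~\ref{c:bias}, since $V_n(s)/V_n(1)$ is a weighted
average of these ratios over $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Since $\Delta_{n,2}\le CvR_n$, it suffices to arrange that $vR_n\to0$ and that Lemma~\ref{lem:bias} applies.

(i) Take $a(j)=\max(\alpha(j),2^{-j})$ and $v=(nR_n)^{-1/2}$. Then $vR_n\to0$, $nv\to\infty$ and
$h_n\log n\to0$. Put $p=N/(nv)$, and let $N\to\infty$ so slowly that $\sqrt N(h_n+p^\rho)\to0$.

(ii) Let $v^*=\min(N^{-d/2},n^{-1/(1+\eta)})$ and $p^*=N^{-1/(2\rho)}$. The hypothesis on $N$ says that
$nv^*p^*/N\to\infty$. Take $p=\eps_np^*$, where $\eps_n\ge1/N$ tends to zero so slowly that
$v:=N/(np)=o(v^*)$. Then $vR_n\to0$, $\sqrt N(h_n+p^\rho)\to0$ and $h_n\log(1/p)=o(N^{-1/2}\log N)$.
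\end{proof}

\section{Counterexamples}\label{app:counter}

We insert rare clusters of extreme observations into an independent sequence, without changing its marginal
law. Each cluster carries a random sign which determines the height of its responses. The estimator is then
an affine function of these signs, so it cannot concentrate.

\subsection{The construction}

Below, $\lambda_l$ is the frequency of a type of cluster, $\tau_l$ its duration and $m_l$ its number of points.

\begin{lemma}\label{lem:constr}
There are $\eps_0,c_0>0$ and $s_*>1$, depending only on $K$, with the following property. Suppose that for
each $n$ in an infinite set we are given a non-empty finite family $(\lambda_l,\tau_l,m_l)$, indexed by
non-negative integers $l$, with integers $1\le m_l\le\tau_l\le n/2$. Suppose that, for a constant $L'$,
\begin{enumerate}[label=(\alph*)]
\item $n\lambda_l\ge1$;
\item $\sum_{l:\tau_l\ge j}\lambda_l\tau_l\le L'a(j)$ for all $j\ge1$, and $\sum_l\lambda_l\tau_l\to0$ as
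$n\to\infty$;
\item $\lambda_lm_l^2/\tau_l\le L'v\pi e^{-l}$;
\item $\lambda_lm_l\le\eps_0\pi e^{-l}$.
\end{enumerate}
Put $E_{n,\nu}=n\sum_l\lambda_lm_l^2(l+2)^\nu$. Then there is a Pareto member of $\mathcal P(a)$ such that,
for infinitely many of these $n$,
\[
\Pr\bigl(N|\widehat\gamma_n-1|\ge c_0E_{n,2}^{1/2}\bigr)\ge c_0,\qquad
\Pr\bigl(\sqrt N|\V_n(s_*)|\ge c_0E_{n,0}^{1/2}\bigr)\ge c_0 .
\]
\end{lemma}

\begin{proof}
Let $P$ be the law of $(X_0,Y_0)$ for a Pareto member, so that $u_n=1/p$. Choose $c_K>0$ such that
$D=\{w:K(w)\ge c_K,\ \|w\|\ge c_K\}$ has positive measure. Put $D_n=x-h_nD$, $H=10^4$ and $s_*=eH$.

Pass to a subsequence $n_1<n_2<\cdots$, and use the index $i$ for quantities associated with $n_i$. Write
$\rho_i=\sum_l\lambda_{i,l}\tau_{i,l}$. We choose the subsequence so that $h_{n_i}\le1/2$, the sets $D_{n_i}$
are disjoint, and
\begin{equation}\label{eq:sparse}
\rho_1\le\tfrac12,\qquad\rho_{i+1}\le\tfrac12\min_l\lambda_{i,l}\tau_{i,l}.
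\end{equation}

\emph{The process.} Let $Q_i^-$ be $P$ conditioned on $D_{n_i}\times(Hu_{n_i},eHu_{n_i}]$. Let $Q_{i,l}^+$ be
its image when $y$ is multiplied by $e^{l+2}$. All these measures live on pairwise disjoint sets. On those
sets their densities with respect to $P$ are $C_0/\pi_i$ and $C_0e^{l+2}/\pi_i$, respectively, where
$C_0=H/\{|D|(1-e^{-1})\}$. By (d), if $\eps_0$ is small enough in terms of $C_0$, then
\[
\mu:=\tfrac12\sum_{i,l}\lambda_{i,l}m_{i,l}(Q_i^-+Q_{i,l}^+)\le\tfrac12P .
\]

Independently at each time $t\in\Z$, start at most one cluster, of type $(i,l)$ with probability
$\lambda_{i,l}$. This is possible by~\eqref{eq:sparse}. The cluster hits a uniformly chosen set of $m_{i,l}$
times in $\{t,\dots,t+\tau_{i,l}-1\}$, and it carries an independent fair sign. Call a time \emph{marked} if
exactly one cluster hits it.

Given the clusters, draw the observations independently. At a time marked by a cluster of type $(i,l)$, draw
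from $Q_i^-$, and multiply the response by $e^{l+2}$ if the sign is positive. Let $\mu'\le\mu$ be the resulting
law of $(X_0,Y_0)$ restricted to the event that $0$ is marked, and let $|\mu'|$ be its mass. At unmarked times,
draw from $Q_0=(P-\mu')/(1-|\mu'|)$. Then $P/2\le Q_0\le2P$, and the series is stationary with marginal law $P$.

\emph{Mixing.} Construct the observations from time $j$ onwards using only the clusters started at positive
times. This copy is independent of the observations up to time $0$. It agrees with the original unless a cluster
started at a time $t\le0$ lasts until time $j$. Hence
\[
\beta(j)\le2\sum_{(i,l):\tau_{i,l}>j}\lambda_{i,l}\tau_{i,l}\le4L'a(j).
\]
For the last step, the smallest $i$ occurring in the sum contributes at most $L'a(j)$ by (b), and
by~\eqref{eq:sparse} all larger $i$ together contribute no more than it does.

\emph{Condition~\ref{c:joint}.} Let $j\ne0$. The expected number of clusters of a given type which hit both $0$
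and $j$ is at most $\lambda m^2/\tau$. Clusters with different starting times are independent. So the joint law of
$(X_0,Y_0)$ and $(X_j,Y_j)$ is at most
\[
(Q_0+\mu)\otimes(Q_0+\mu)+\sum_{i,l}\frac{\lambda_{i,l}m_{i,l}^2}{\tau_{i,l}}
\bigl(Q_i^-\otimes Q_i^-+Q_{i,l}^+\otimes Q_{i,l}^+\bigr).
\]
The first term is at most $9P\otimes P$. In the sum, integrate out $Y_j$; the covariate $X_j$ then has density
$1/(|D|v_i)$ on $D_{n_i}$. By (c), the two parts of the $(i,l)$ term have densities at most $Ce^{-l}$ and $C$
with respect to $P\otimes\text{Lebesgue}$. By disjointness, the total density is bounded uniformly in $j$. Thus
the series is a Pareto member of $\mathcal P(a)$.

\emph{The lower bounds.} Let $n=n_i$. Define
\[
G=\{\widetilde V_n(H)\le1/5\le g_n\le H\}.
\]
By the ergodic theorem, the proportion of unmarked times tends to $1-|\mu'|\ge1/2$. Given the clusters, the
contribution of these times to $g_n$ has mean at least half this proportion, and variance $O(1/(nv))$. So
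$\Pr(g_n<1/5)\to0$. Since $\E\widetilde V_n(H)=1/H$ and $\E g_n=1$, Markov's inequality gives
$\Pr(G^c)\le6/H+o(1)$.

Fix $\nu\in\{0,2\}$ and let $1\le t\le n/2$. If a cluster of type $(i,l)$ starts at $t$, for some $l$, put
$w_t'=(l+2)^{\nu/2}m_{i,l}$, and let $w_t$ be $(l+2)^{\nu/2}$ times the number of times that it marks. Otherwise
put $w_t=w_t'=0$. A given time is hit by some other cluster with probability at most $|\mu|\le1/2$. By Jensen's
inequality, conditionally on the cluster at $t$, we get $\E w_t^2\ge\E w_t'^2/4$. So $W=\sum_tw_t^2$ satisfies
$\E W\ge E_{n,\nu}/12$. The $w_t'$ are independent, so by (a),
\[
\E W^2\le\Bigl(\sum_t\E w_t'^2\Bigr)^2+\sum_t\E w_t'^4\le\tfrac14E_{n,\nu}^2+\tfrac12E_{n,\nu}^2 .
\]
The Paley--Zygmund inequality gives $\Pr(W\ge E_{n,\nu}/24)\ge1/576$. Hence the event
$G'=G\cap\{W\ge E_{n,\nu}/24\}$ has probability at least $10^{-3}$ for large $i$.

Now condition on all the randomness except the signs $\eps_t$ of the clusters just considered. These signs
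affect only responses which exceed $Hu_n$ for either sign. So $G'$ does not depend on them. On $G'$ we have
$q_n\le Hu_n$ by~\eqref{eq:quant}, and $q_n$ does not depend on them either. Changing $\eps_t$ from $-1$ to $1$
adds $l+2$ to the logarithm of each response marked by that cluster, and moves the response above $s_*u_n$.
Therefore, on $G'$, the variables $N(\widehat\gamma_n-1)$ for $\nu=2$ and $\sqrt N\V_n(s_*)$ for $\nu=0$ have
the form
\[
A+\sum_t\eps_tb_t,\qquad b_t\ge\frac{c_Kw_t}{2H},
\]
with $A$ and $b_t$ fixed by the conditioning. By the Paley--Zygmund inequality,
$|\sum_t\eps_tb_t|\ge\|b\|_2/\sqrt2$ with probability at least $1/12$. By symmetry,
$|A+\sum_t\eps_tb_t|\ge\|b\|_2/\sqrt2$ with probability at least $1/24$. Both bounds follow, with $c_0$
depending only on $c_K$.
\end{proof}

\subsection{Necessity in Theorems~\ref{thm:cons} and~\ref{thm:sharp}}

We use repeatedly that $R_n/n\le a(R_n)\to0$.

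\begin{proof}[Proof of Theorem~\ref{thm:cons}, necessity]
Suppose that $R_n\ge\eps k_n$ for infinitely many $n$, where $0<\eps\le\eps_0$. Use the single type
\[
\lambda_0=1/n,\qquad\tau_0=R_n,\qquad m_0=\lfloor\eps N\rfloor .
\]
For large $n$ we have $1\le m_0\le\tau_0\le n/2$, and (a), (b) and (d) hold. Also
$\lambda_0m_0^2/\tau_0\le\eps N^2/(nk_n)=\eps v\pi$, which is (c). Since $E_{n,2}^{1/2}=2m_0\ge\eps N$,
Lemma~\ref{lem:constr} gives $\Pr(|\widehat\gamma_n-1|\ge c_0\eps)\ge c_0$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, necessity]
Suppose that $\Delta_{n,\nu}\ge\eps$ for infinitely many $n$, and fix $L\ge e$. For large such $n$, we give
families which satisfy (a)--(d) with $L'=2L$, and for which
\begin{equation}\label{eq:energy}
E_{n,\nu}\ge c_1L\eps N,
\end{equation}
where $c_1>0$ is an absolute constant.

\emph{Case 1: $v\pi<R_n/n$.} Then $a(j)>v\pi$ for $j\le R_n$, so $vR_n=\Delta_{n,\nu}\ge\eps$. Also $R_n>Nv$,
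and hence $R_n^2\ge\eps N$. Use the single type
\[
\lambda_0=L/n,\qquad\tau_0=R_n,\qquad m_0=\lfloor\sqrt{\eps N}\rfloor .
\]
Then $m_0\le\tau_0$, and (a) and (b) hold. We have $\lambda_0m_0^2/\tau_0\le L\eps\pi/R_n\le Lv\pi$ and
$\lambda_0m_0=o(\pi)$, which give (c) and (d). Finally, $E_{n,\nu}\ge Lm_0^2$ gives~\eqref{eq:energy}.

\emph{Case 2: $v\pi\ge R_n/n$.} Put $\tau_l=\#\{j\le R_n:a(j)\ge v\pi e^{-l}\}$. Let $l_*\ge1$ be the first $l$
with $v\pi e^{-l}<R_n/n$. Use the types $l\le l_*$ for which $\tau_l\ge1$, with
\[
m_l=\tau_l,\qquad\lambda_l=Lv\pi e^{-l}/\tau_l .
\]
For these $l$ we have $v\pi e^{-l}\ge R_n/(en)$, which gives (a). If $\tau_l\ge j$, then $v\pi e^{-l}\le a(j)$,
and summing a geometric series gives (b). Property (c) is immediate, and (d) holds once $Lv\le\eps_0$. For
$l\ge l_*$ we have $\tau_l=R_n$. So in the first sum below, the terms with $l>l_*$ add up to at most an absolute
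multiple of the term $l_*$. By~\eqref{eq:Lambda},
\[
\Delta_{n,\nu}\le Cv\sum_{l\ge0}(l+2)^\nu e^{-l}\tau_l\le C'v\sum_{l\le l_*}(l+2)^\nu e^{-l}\tau_l
=\frac{C'E_{n,\nu}}{LN},
\]
with absolute constants. This is~\eqref{eq:energy}.

Apply Lemma~\ref{lem:constr}. For infinitely many $n$, the variable $|\V_n(s_*)|$ if $\nu=0$, or
$\sqrt N|\widehat\gamma_n-1|$ if $\nu=2$, is at least $c_0\sqrt{c_1L\eps}$ with probability at least $c_0$.
The constants $c_0$ and $c_1$ do not depend on $L$. For $L$ large enough, this excludes convergence to a centred
normal law with variance at most $\int K^2$.
\end{proof}

\section{Tightness under \texorpdfstring{$\alpha$}{alpha}-mixing}\label{app:tight}

Call random elements $Z_1,\dots,Z_m$ \emph{$\alpha$-dependent}, for a number $\alpha\ge0$, if
$\alpha(\sigma(Z_1,\dots,Z_{i-1}),\sigma(Z_i))\le\alpha$ for every $i$. In the following maximal inequality, the
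term due to dependence is free of the dimension $G$.

\begin{lemma}\label{lem:max}
Let $f_1,\dots,f_m$ be identically distributed, $\alpha$-dependent random vectors in $\R^G$. Suppose that
$\|f_i\|_\infty\le A$, $\|f_i\|_1\le1$ and $m\E f_{1,c}^2\le\sigma^2$ for every coordinate $c$. Then
\[
\E\max_c\Bigl|\sum_{i=1}^m\bar f_{i,c}\Bigr|\le2A\log(2G)+\frac{\sigma^2}{2A}+46\,m\alpha\sqrt A .
\]
\end{lemma}

\begin{proof}
Let $y_i=(\bar f_i,-\bar f_i)\in\R^{2G}$ and $S_i=y_1+\dots+y_i$. Since $\|f_i\|_2\le\sqrt A$, we have
$\|y_i\|_2\le2\sqrt{2A}$. Put $b=1/(2A)$ and $\Phi(z)=b^{-1}\log\sum_ce^{bz_c}$. Then $\max_cz_c\le\Phi(z)$ and
$\Phi(0)=2A\log(2G)$.

Let $w_i$ be the probability vector proportional to $(e^{bS_{i-1,c}})_c$, and let
$\zeta_{i,c}=(e^{by_{i,c}}-1)/b$. Then
\[
\Phi(S_i)-\Phi(S_{i-1})=b^{-1}\log(1+b\langle w_i,\zeta_i\rangle)\le\langle w_i,\zeta_i\rangle .
\]
For $|z|\le1$ we have $|e^z-1|\le2|z|$ and $e^z-1\le z+z^2$. Hence $\|\zeta_i\|_2\le4\sqrt{2A}$ and
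$\E\zeta_{i,c}\le b\sigma^2/m$. The vector $w_i$ depends on $f_1,\dots,f_{i-1}$, and $\|w_i\|_2\le1$. By
Lemma~\ref{lem:groth},
\[
\E\langle w_i,\zeta_i\rangle\le b\sigma^2/m+32\alpha\sqrt{2A}.
\]
Sum over $i$.
\end{proof}

\begin{theorem}\label{thm:tight}
For each $n$, let $Z_1,\dots,Z_m$, with $m=m_n$, be $\alpha_n$-dependent copies of a process $Z=Z^{(n)}$ on
$[0,1]$. Suppose that its paths are non-negative and non-decreasing, and are all left-continuous or all
right-continuous. Assume that
\begin{enumerate}[label=(\alph*)]
\item $m\alpha_n\to0$;
\item $\E Z(1)\to0$, and $m\E[\bar Z(1)^21\{|\bar Z(1)|>\eps\}]\to0$ for every $\eps>0$;
\item $m\sum_l\var(Z(t_l)-Z(t_{l-1}))$ is bounded, uniformly in $n$ and in the partition $(t_l)$ of $[0,1]$;
\item $\lim_{\delta\to0}\limsup_n\sup_{|t-s|\le\delta}m\var(Z(t)-Z(s))=0$.
\end{enumerate}
Then $S=\sum_{i\le m}\bar Z_i$ satisfies, for every $\eps>0$,
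\[
\lim_{\delta\to0}\limsup_n\Pr\Bigl(\sup_{|t-s|<\delta}|S(t)-S(s)|>\eps\Bigr)=0 .
\]
\end{theorem}

\begin{proof}
Put $A_l=2^{-l/2}$. Fix an integer $l_0\ge6$, and let $M=A_{l_0}\le1/8$.

\emph{Truncation.} Eventually $\E Z(1)\le M/2$, and then $Z(1)\le2\bar Z(1)$ on $\{Z(1)>M\}$. By (b),
\[
e_n:=m\E[Z(1)^21\{Z(1)>M\}]\to0 .
\]
Replace $Z_i$ by $Z_i1\{Z_i(1)\le M\}$. This changes $S$ by a process whose expected supremum norm is at most
$2e_n/M$. The quantities in (c) and (d) become at most twice their old values plus $2e_n$. We may therefore
assume that $Z(1)\le M$, that (d) holds, and that the sums in (c) are at most $\sigma^2$ for large $n$, where
$\sigma>0$ does not depend on $l_0$.

\emph{Partitions.} Let $\omega(t)\le\sigma^2$ be the supremum of the sums in (c) over partitions of $[0,t]$.
Then $m\var(Z(t)-Z(s))\le\omega(t)-\omega(s)$ for $s\le t$. The function
\[
\phi(t)=\tfrac14\{\omega(t)/\sigma^2+\E Z(t)+t\}
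\]
is strictly increasing with values in $[0,1)$. Fix a finite set $I\subset[0,1]$. The \emph{cells of level $l$}
are the non-empty level sets of $t\mapsto\lfloor2^l\phi(t)\rfloor$ in $I$. There are at most $2^l$ of them. They
are intervals of $I$, each splits into at most two cells of the next level, and they are singletons for large $l$.
If $s\le t$ lie in one cell of level $l\ge l_0$, then
\begin{equation}\label{eq:cell}
m\var(Z(t)-Z(s))\le4\sigma^2A_l^2,\qquad\E[Z(t)-Z(s)]\le4A_l^2\le A_l/2 .
\end{equation}

\emph{Chaining.} For a cell $c$, put $D_{i,c}=Z_i(\max c)-Z_i(\min c)$. For $t\in I$, let $c_l(t)$ be its cell
of level $l$, and let $t^{(l)}=\min c_l(t)$. Let $\tau_i(t)$ be the first $l\ge l_0$ with $D_{i,c_l(t)}>A_l$,
or infinity if there is none. By the truncation, $\tau_i(t)>l_0$. We have the finite decomposition
\begin{equation}\label{eq:chain}
\begin{split}
\bar Z_i(t)-\bar Z_i(t^{(l_0)})
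&=\sum_{l>l_0}\{\bar Z_i(t^{(l)})-\bar Z_i(t^{(l-1)})\}1\{\tau_i(t)\ge l\}\\
&\quad+\sum_{l>l_0}\{\bar Z_i(t)-\bar Z_i(t^{(l)})\}1\{\tau_i(t)=l\}.
\end{split}
\end{equation}
The left-hand side has mean zero, so each term on the right may be centred.

The $l$th term of the first sum depends on $t$ only through $c=c_l(t)$. Call it $f_{i,c}$. By the definition of
$\tau_i$ and by~\eqref{eq:cell}, $|f_{i,c}|\le A_{l-1}$ and $m\E f_{i,c}^2\le8\sigma^2A_l^2$. The intervals
$(t^{(l-1)},t^{(l)}]$ belonging to different cells of level $l$ are disjoint. Hence
$\sum_c|f_{i,c}|\le2M\le1$.

For the second sum, put $f'_{i,c}=D_{i,c}1\{\tau_i(t)=l\}$, which again depends only on $c=c_l(t)$. On
$\{\tau_i(t)=l\}$ we have
\[
2\E D_{i,c}\le A_l<D_{i,c}\le A_{l-1}.
\]
So the $l$th term of the second sum is at most $f'_{i,c}$ in absolute value, and $f'_{i,c}\le2|\bar D_{i,c}|$.
It follows that
\[
0\le f'_{i,c}\le A_{l-1},\qquad\sum_cf'_{i,c}\le1,\qquad m\E f_{i,c}'^2\le16\sigma^2A_l^2,\qquad
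m\E f'_{i,c}\le16\sigma^2A_l .
\]
After centring and summing over $i$, this term contributes at most $|\sum_i\bar f'_{i,c}|+2m\E f'_{1,c}$.

Apply Lemma~\ref{lem:max} to $(f_{i,c})$ and to $(f'_{i,c})$, with $A=A_{l-1}$ and $G\le2^l$.
By~\eqref{eq:chain}, the variable $\Omega=\max_{t\in I}|S(t)-S(t^{(l_0)})|$ satisfies
\[
\E\Omega\le C\sum_{l>l_0}\bigl(lA_l+m\alpha_n\sqrt{A_l}\bigr)\le C(1+m\alpha_n)2^{-l_0/4},
\]
where $C$ depends only on $\sigma$.

\emph{The modulus of continuity.} Let $s<t$ in $I$, with $t-s<\delta$. If they lie in the same cell of level
$l_0$, then $|S(t)-S(s)|\le2\Omega$. Otherwise their cells $c,c'$ satisfy $s\le\max c<\min c'\le t$, and
\[
|S(t)-S(s)|\le3\Omega+|S(\min c')-S(\max c)|.
\]
There are at most $4^{l_0}$ pairs of cells. By Markov's inequality and~\eqref{eq:cheb1}, the probability that
$|S(t)-S(s)|>\eps$ for some such $s,t$ is at most
\[
\frac C\eps(1+m\alpha_n)2^{-l_0/4}
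+C4^{l_0}\Bigl(\eps^{-2}\sup_{|t-s|\le\delta}m\var(Z(t)-Z(s))+m\alpha_n\Bigr).
\]
This bound does not depend on $I$. Let $I$ increase to the rationals of $[0,1]$, and use the one-sided continuity
of $S$. Then let $n\to\infty$, $\delta\to0$ and $l_0\to\infty$, in this order.
\end{proof}

\begin{corollary}\label{cor:donsker}
Let $\{Y_j\}$ be a strictly stationary real sequence with continuous distribution function $F$ and
$\sum_j\alpha(j)<\infty$. Let $F_n$ be the empirical distribution function. Then $\sqrt n(F_n-F)$ converges
weakly in $\ell^\infty(\R)$ to a centred Gaussian process with covariance
$\sum_{j\in\Z}\cov(1\{Y_0\le s\},1\{Y_j\le t\})$.
\end{corollary}

\begin{proof}
Replacing $Y_j$ by $F(Y_j)$, we may assume that $Y_j$ is uniform on $[0,1]$. The finite-dimensional distributions
converge by the central limit theorem of \citet{Ibragimov} for bounded stationary sequences with summable
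$\alpha$-mixing coefficients. Since $\alpha$ is non-increasing, $j\alpha(j)\to0$. So there are integers
$r=o(\sqrt n)$ with $(n/r)\alpha(r)\to0$.

For a block $J$ of length $r$, put $Z(t)=n^{-1/2}\sum_{j\in J}1\{Y_j\le t\}$. Apply Theorem~\ref{thm:tight} to
the odd blocks and to the even blocks. Hypothesis (a) holds by the choice of $r$. Since
$Z(1)\le r/\sqrt n\to0$, (b) holds and the incomplete block is negligible. Hypothesis (c) follows
from~\eqref{eq:ibr} by averaging over signs, as in the proof of Theorem~\ref{thm:fclt}. The quantity in (d) is
at most $C\{\delta+\sum_{j\ge1}\min(\delta,\alpha(j))\}$, which tends to zero with $\delta$.
\end{proof}

\section{Background on mixing}\label{app:back}

For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of
$|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. Let $\beta(\mathcal A,\mathcal B)$ be the
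total variation distance between the joint law and the product law on $\mathcal A\otimes\mathcal B$. The
coefficients $\alpha(j)$ and $\beta(j)$ are obtained by taking the $\sigma$-fields of the observations up to
time $0$ and from time $j$ onwards. We have $2\alpha(j)\le\beta(j)$, and $\alpha(j)\to0$ does not imply
$\beta(j)\to0$; see \citet{Bradley}.

If $f$ and $f'$ are real, bounded by $1$, and measurable for $\mathcal A$ and $\mathcal B$ respectively, then
\citep{Ibragimov}
\begin{equation}\label{eq:ibr}
|\cov(f,f')|\le4\alpha(\mathcal A,\mathcal B).
\end{equation}
If $Z_1,\dots,Z_m$ are real and $\alpha$-dependent, then \citep{VR}
\begin{equation}\label{eq:vr}
\Bigl|\E e^{\mathrm it\sum_iZ_i}-\prod_i\E e^{\mathrm itZ_i}\Bigr|\le16m\alpha,\qquad t\in\R .
\end{equation}

\begin{lemma}
If $Z_1,\dots,Z_m$ are real, square integrable and $\alpha$-dependent, then
\begin{equation}\label{eq:cheb1}
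\Pr\Bigl(\Bigl|\sum_i\bar Z_i\Bigr|>\eps\Bigr)\le\frac2{\eps^2}\sum_i\var Z_i+32m\alpha .
\end{equation}
If $f_j=f(X_j,Y_j)$ is square integrable and $1\le r\le n$, then, with an absolute constant $C$,
\begin{equation}\label{eq:cheb2}
\Pr\Bigl(\Bigl|\sum_{j=1}^n\bar f_j\Bigr|>\eps\Bigr)
\le\frac{Cn}{\eps^2}\sum_{j=0}^r|\cov(f_0,f_j)|+\frac{Cn}r\alpha(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\sum_i\bar Z_i$. By~\eqref{eq:vr}, $1-\E\cos(tS)\le\frac12t^2\sum_i\var Z_i+16m\alpha$. Insert this in the
truncation inequality $\Pr(|S|>2/u)\le u^{-1}\int_{-u}^u\{1-\E\cos(tS)\}\dd t$, with $u=2/\eps$, to
get~\eqref{eq:cheb1}. For~\eqref{eq:cheb2}, cut the sum into blocks of length $r$, the last possibly shorter, and
apply~\eqref{eq:cheb1} to the odd blocks and to the even blocks.
\end{proof}

The last lemma is the covariance inequality of \citet{DP}, up to the value of the constant. We derive it from
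Grothendieck's inequality. This states that, for a real matrix $(M_{kl})$ and vectors $x_k,y_l$ in the unit ball
of a real Hilbert space,
\[
\Bigl|\sum_{k,l}M_{kl}\langle x_k,y_l\rangle\Bigr|\le K_G\max_{\eps_k,\eps_l'=\pm1}\sum_{k,l}M_{kl}\eps_k\eps'_l ,
\]
where $K_G<2$ \citep{Krivine}.

\begin{lemma}\label{lem:groth}
Let $w$ and $\zeta$ be random vectors in $\R^G$, measurable for $\mathcal A$ and $\mathcal B$ respectively, with
$\|w\|_2\le A$ and $\|\zeta\|_2\le B$. Then
\[
|\E\langle w,\zeta\rangle-\langle\E w,\E\zeta\rangle|\le8AB\,\alpha(\mathcal A,\mathcal B).
\]
\end{lemma}

\begin{proof}
By scaling and approximation, assume that $A=B=1$, $w=\sum_kx_k1_{A_k}$ and $\zeta=\sum_ly_l1_{B_l}$ for finite
partitions $(A_k)$ and $(B_l)$. Take $M_{kl}=\Pr(A_k\cap B_l)-\Pr(A_k)\Pr(B_l)$. The maximum over signs is at most
$4\alpha(\mathcal A,\mathcal B)$ by~\eqref{eq:ibr}.
\end{proof}

\end{document}
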